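\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Closed $G_{2}$-structures and Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the isometry group of a closed $G_{2}$-structure on a
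compact $7$-manifold can differ from its automorphism group. We prove that
either every Killing vector field preserves the $3$-form, or else the identity
component of the isometry group is a circle and the automorphism group is
finite. Hence the identity component of the isometry group is always a torus,
of dimension at most $\max (1,b_{2})$. This extends a theorem of Podest\`{a}
and Raffero from automorphisms to isometries. We then show that the second
alternative does occur, on the product of a Brieskorn homology sphere and an
Inoue surface. The same example gives a circle of distinct closed
$G_{2}$-structures that share both their metric and their cohomology class.
\end{abstract}

\tableofcontents

\section{Introduction}

A $G_{2}$-structure on a $7$-manifold $M$ is given by a positive $3$-form
$\varphi $, which determines a Riemannian metric $g$. The structure is
\emph{closed} if $d\varphi =0$. Closed structures are the starting point for
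the gluing constructions of compact manifolds with holonomy $G_{2}$
\cite{Joyce} and for Bryant's Laplacian flow \cite{Bryant}. The first compact
example with nonzero torsion was found by Fern\'{a}ndez \cite{Fernandez}.
However, it is still unknown which compact manifolds carry one, and the case of
$S^{7}$ is a well-known open problem \cite{FinoFowdar}.

The usual way to look for examples is to impose symmetry, and here there are
two groups to choose from: the group $\Aut (M,\varphi )$ of diffeomorphisms
that preserve $\varphi $, and the larger group $\Iso (M,g)$. The first is well
understood when $M$ is compact. Cleyton and Swann \cite{CleytonSwann} studied
actions of cohomogeneity one, and Podest\`{a} and Raffero \cite{PR} proved that
the identity component $\Aut _{0}(M,\varphi )$ is abelian, of dimension at most
$b_{2}(M)$. Their proof uses the closed $2$-form $X\lrcorner \varphi $ attached
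to an infinitesimal automorphism $X$. For a general Killing vector field this
form need not be closed, so the corresponding questions about the metric remain:
\emph{does every Killing vector field preserve $\varphi $, and if not, can
$\Iso _{0}(M,g)$ be nonabelian?} Flat $\mathbb{R}^{7}$, with its action of
$SO(7)$, shows that there is no local restriction. For compact torsion-free
structures, Killing fields are parallel by Bochner's theorem, but this argument
is not available once there is torsion. The aim of this paper is to answer both
questions.

An isometry takes $\varphi $ to another closed $G_{2}$-structure with the same
metric, so we have to compare such structures. In the torsion-free case they
are described by parallel spinors \cite{Grigorian,Lin}. The closest earlier
work in the closed case is that of Pindiprolu \cite{Pindiprolu}. He showed that
on a compact manifold, for each spin structure, they form an intersection of
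quadrics in the projectivized kernel of the Dirac operator, and he classified
the invariant ones on almost abelian groups. We will need more precise
information near a given structure, and we obtain it from a maximum principle.

In Section \ref{secG2} we fix notation and recall how $G_{2}$-structures with a
given metric are described by unit spinors and unit octonions
\cite{Bryant,Grigorian}. In Section \ref{secAngle} we take two closed
$G_{2}$-structures with the same metric whose spinors make an acute angle
$\theta $. We show that $c=\cot \theta $ satisfies an inequality
\begin{equation}
\dv \left( \sin ^{2}\theta \,\nabla c\right) +2\sin ^{2}\theta \,\langle
A,\nabla c\rangle \leq 0
\end{equation}
for a certain $1$-form $A$, so that $\theta $ is constant on a compact
manifold. As a result, the orbit of the spinor of $\varphi $ under the isometry
group spans a space in which every unit spinor defines a closed
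$G_{2}$-structure.

In Section \ref{secAction} we prove that the isometry group acts trivially on
any such invariant space of dimension at least $3$. This leads in Section
\ref{secKilling} to our main result, Theorem \ref{ThmMain}. For a closed
$G_{2}$-structure on a compact connected manifold, either
\begin{equation}
\Iso _{0}(M,g)=\Aut _{0}(M,\varphi ),
\end{equation}
or $\Iso _{0}(M,g)$ is a circle and $\Aut (M,\varphi )$ is finite. In the
second case $M$ is foliated by complex threefolds, and the circle rotates a
holomorphic volume form along the leaves. In particular, no nonabelian
connected Lie group acts effectively by isometries. Finally, in Section
\ref{secExample} we construct a compact manifold on which the second case
occurs (Theorem \ref{ThmExample}). Thus both questions have a negative answer.

\begin{description}
\item[Conventions] Manifolds are smooth, connected and without boundary. We
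identify vectors and $1$-forms using the metric. The orientation of a
$G_{2}$-structure is that of \cite{Bryant}.
\end{description}

\section{$G_{2}$-structures}

\label{secG2}A $3$-form $\varphi $ on a $7$-manifold $M$ is \emph{positive} if
at each point there is a coframe in which
\begin{equation}
\varphi =e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\label{phi0}
\end{equation}
Declaring such coframes to be orthonormal and oriented defines a metric $g$ and
a volume form $\vol $. We set $\psi =\ast \varphi $. For any vector $Z$,
\begin{equation}
(Z\lrcorner \varphi )\wedge (Z\lrcorner \varphi )\wedge \varphi
=6|Z|^{2}\vol .  \label{metric}
\end{equation}
The stabilizer $G_{2}$ of (\ref{phi0}) is transitive on orthonormal pairs of
vectors. We include the short proof of the following result.

\begin{theorem}[\protect\cite{PR}]
\label{ThmPR}If $M$ is compact and $d\varphi =0$, then $\Aut _{0}(M,\varphi )$
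is a torus of dimension at most $b_{2}(M)$.
\end{theorem}

\begin{proof}
The group $\Aut (M,\varphi )$ is closed in $\Iso (M,g)$, so it is compact. If
$\Lie _{Z}\varphi =0$, then $Z\lrcorner \varphi $ is closed. By (\ref{metric})
and Stokes' Theorem it is exact only if $Z=0$. For two such vector fields,
$[Y,Z]\lrcorner \varphi =\Lie _{Y}(Z\lrcorner \varphi )$ is exact, so $[Y,Z]=0$.
\end{proof}

A $G_{2}$-structure also determines a spin structure. Let $\mathcal{S}$ be its
real spinor bundle, which has rank $8$. For spinors $s,t$, define a $1$-form
and a $3$-form by
\begin{equation}
\xi _{st}(u)=\langle u\cdot s,t\rangle ,\qquad \Phi (s,t)(u,v,w)=-\langle
(u\wedge v\wedge w)\cdot s,t\rangle .
\end{equation}
The first is skew-symmetric in $s,t$ and the second is symmetric. We write
$\Phi (s)=\Phi (s,s)$. If $|s|=1$, then $\Phi (s)$ is a positive $3$-form with
metric $g$, and $\varphi $ itself arises in this way. The cross product of
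$\Phi (s)$ makes $\mathbb{O}M=\mathbb{R}\oplus TM$ into a bundle of octonion
algebras, with $\alpha \beta =-\langle \alpha ,\beta \rangle +\alpha \times
\beta $ for vectors $\alpha ,\beta $. We will use the following dictionary, in
which the right hand side of (\ref{sigma}) is Bryant's formula \cite{Bryant}.

\begin{theorem}[{\protect\cite[Section 8]{Grigorian}}]
\label{ThmDict}Let $s$ be a unit spinor and $\varphi =\Phi (s)$. The map that
sends $V=a+\alpha $ to $V\cdot s=as+\alpha \cdot s$ is a bundle isometry from
$\mathbb{O}M$ to $\mathcal{S}$. It satisfies $\beta \cdot (V\cdot s)=(\beta
V)\cdot s$ for every vector $\beta $, and
\begin{equation}
\Phi (V\cdot s)=(a^{2}-|\alpha |^{2})\varphi -2a\,\alpha \lrcorner \psi
+2\alpha \wedge (\alpha \lrcorner \varphi ).  \label{sigma}
\end{equation}
\end{theorem}

Suppose $s,t$ are pointwise orthonormal. Then $\xi =\xi _{st}$ has unit length
and $t=\xi \cdot s$. Choose a coframe (\ref{phi0}) for $\Phi (s)$ with
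$e^{1}=\xi $, and set
\begin{equation}
\omega =e^{23}+e^{45}+e^{67},\qquad \Omega =(e^{2}+ie^{3})\wedge
(e^{4}+ie^{5})\wedge (e^{6}+ie^{7}).  \label{su3}
\end{equation}
These forms do not depend on the choice. We call $(\xi ,\omega ,\Omega )$ the
\emph{$SU(3)$-structure of the pair} $(s,t)$. Since $\xi \lrcorner \psi =-\im
\Omega $, equation (\ref{sigma}) becomes
\begin{equation}
\Phi (\cos \theta \,s+\sin \theta \,t)=\xi \wedge \omega +\re (e^{-2i\theta
}\Omega ).  \label{circle}
\end{equation}
Equivalently,
\begin{equation}
\Phi (s)+\Phi (t)=2\xi \wedge \omega ,\qquad \Phi (s)-\Phi (t)=2\re \Omega
,\qquad \Phi (s,t)=\im \Omega .  \label{bilinears}
\end{equation}

A form is \emph{horizontal} if its contraction with $\xi $ vanishes. The
complex structure $J=\xi \times $ on $\xi ^{\perp }$ splits horizontal forms
into types. For any $1$-form $\gamma $, we denote by $\gamma ^{1,0}$ the
$(1,0)$-component of its horizontal part. Recall that wedging with $\omega $
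maps horizontal $2$-forms isomorphically onto horizontal $4$-forms. The next
two lemmas are elementary, and are proved in Appendix \ref{appProofs}.

\begin{lemma}
\label{lemIds}Let $\rho =\re \Omega $. Let $W$ be a vector orthogonal to $\xi
$, let $Z$ be any vector, and let $\gamma $ be any $1$-form. Then:

\begin{enumerate}
\item $(W\lrcorner \rho )\wedge \omega =-(W\lrcorner \omega )\wedge \rho $;

\item $\xi \wedge \gamma \wedge (W\lrcorner \rho )\wedge \rho =-2\langle \gamma
,W\lrcorner \omega \rangle \vol $;

\item $\xi \wedge F\wedge F\wedge \omega =-|F|^{2}\vol $ for every real
horizontal $(1,1)$-form $F$ with $F\wedge \omega ^{2}=0$;

\item $\xi \wedge \gamma \wedge (Z\lrcorner \Omega )\wedge \bar{\Omega}=\gamma
^{1,0}(Z)\,\xi \wedge \Omega \wedge \bar{\Omega}$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lemTriple}Let $\alpha _{1},\alpha _{2},\alpha _{3}$ be pointwise
independent $1$-forms. Suppose that each linear combination $\alpha $ of them
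with constant coefficients satisfies $\alpha \wedge d\alpha =0$. Then there is
a closed $1$-form $A$ with $d\alpha _{i}=\alpha _{i}\wedge A$ for $i=1,2,3$.
Any two of these three equations determine $A$.
\end{lemma}

\section{Isometric closed $G_{2}$-structures}

\label{secAngle}From now on $M$ is compact. The following proposition is the
analytic input for everything that follows.

\begin{proposition}
\label{propAngle}Let $s$ and $s^{\prime }$ be unit spinors such that $\Phi (s)$
and $\Phi (s^{\prime })$ are closed and $\langle s,s^{\prime }\rangle >0$
everywhere. Then $\langle s,s^{\prime }\rangle =\cos \theta $ is constant. If
$\theta \in (0,\frac{\pi }{2})$, write $s^{\prime }=\cos \theta \,s+\sin \theta
\,t$. Then the $SU(3)$-structure of $(s,t)$ satisfies
\begin{equation}
\xi \wedge d\xi =0,\qquad d(\xi \wedge \omega )=0,\qquad d\Omega =0,\qquad
\dv \xi =0.  \label{structure}
\end{equation}
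\end{proposition}

\begin{proof}
Define $\theta :M\longrightarrow \lbrack 0,\frac{\pi }{2})$ by $\cos \theta
=\langle s,s^{\prime }\rangle $. We may assume that the open set $U=\{\theta
>0\}$ is nonempty. On $U$, the function $\theta $, the spinor $t$ and the forms
$\xi ,\omega ,\Omega $ are smooth. Define a function $c>0$ and real horizontal
$3$-forms $P,Q$ on $U$ by
\begin{equation*}
c=\cot \theta ,\qquad P+iQ=\sin \theta \,e^{-i\theta }\Omega .
\end{equation*}
From (\ref{circle}),
\begin{equation*}
\tfrac{1}{2}\left( \Phi (s^{\prime })-\Phi (s)\right) =Q,\qquad \tfrac{1}{2}%
\left( \Phi (s^{\prime })+\Phi (s)\right) =\xi \wedge \omega +cP.
\end{equation*}
Both of these forms are closed.

Since $Q$ is closed and horizontal, it descends to the local $6$-dimensional
spaces of integral curves of $\xi $. On an oriented $6$-dimensional vector
space, the imaginary part of a complex volume form determines the complex
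structure and the real part \cite{Hitchin}. Hence $J$ and $P$ also descend, and
$dP$ is horizontal. The form $dP=d(P+iQ)$ has type $(3,1)+(2,2)$ and is real.
It therefore has type $(2,2)$ (compare \cite[Lemma 1]{Donaldson}).

Write $d\xi =\xi \wedge A+F$ with $A$ and $F$ horizontal. Then the second
closedness condition reads
\begin{equation}
F\wedge \omega +\xi \wedge (A\wedge \omega -d\omega )+dc\wedge P+c\,dP=0.
\label{closedsum}
\end{equation}
We will use that $\omega \wedge P=\omega \wedge Q=0$, and that horizontal
$7$-forms vanish. Wedge (\ref{closedsum}) with $Q$. Since $d\omega \wedge
Q=d(\omega \wedge Q)=0$, we get $dc\wedge P\wedge Q=0$. Thus $dc$ is
horizontal. Wedging with $P$ instead gives $\xi \wedge d\omega \wedge P=0$, and
hence
\begin{equation}
\omega \wedge dP=0.  \label{primitive}
\end{equation}

Now let $F=F_{1}+F_{2}$, where $F_{1}$ has type $(1,1)$ and $F_{2}$ has type
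$(2,0)+(0,2)$. The horizontal part of (\ref{closedsum}) splits by type into
\begin{equation}
F_{1}\wedge \omega =-c\,dP,\qquad F_{2}\wedge \omega =-dc\wedge P.
\label{F1F2}
\end{equation}
By (\ref{primitive}), $F_{1}\wedge \omega ^{2}=0$. We apply Lemma \ref{lemIds}
to the $SU(3)$-structure $(\xi ,\omega ,e^{-i\theta }\Omega )$. Part 1 shows
that $F_{2}=W\lrcorner P$, where $W\lrcorner \omega =dc$. Since $F_{1}\wedge
P=0$, part 2 then gives, for every $1$-form $\gamma $,
\begin{equation}
\gamma \wedge \xi \wedge F\wedge P=2\sin ^{2}\theta \,\langle \gamma ,dc\rangle
\vol .  \label{flux}
\end{equation}
In other words, $\xi \wedge d\xi \wedge P=2\ast (\sin ^{2}\theta \,dc)$. Since
$F_{2}\wedge dP=0$, part 3 and (\ref{F1F2}) give
\begin{equation}
\xi \wedge F\wedge dP=-\frac{1}{c}\,\xi \wedge F_{1}\wedge F_{1}\wedge \omega
=\frac{|F_{1}|^{2}}{c}\vol .  \label{square}
\end{equation}
We substitute (\ref{flux}) and (\ref{square}) into
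\begin{equation*}
d(\xi \wedge d\xi \wedge P)=2\,\xi \wedge A\wedge F\wedge P-\xi \wedge F\wedge
dP,
\end{equation*}
and obtain
\begin{equation}
\dv \left( \sin ^{2}\theta \,\nabla c\right) +2\sin ^{2}\theta \,\langle
A,\nabla c\rangle =-\frac{|F_{1}|^{2}}{2c}\leq 0\qquad \text{on }U.
\label{superharmonic}
\end{equation}

The set on which $\theta $ attains its maximum over $M$ is nonempty and closed,
and it lies in $U$. At each of its points $c$ has a local minimum, so the set
is open by the Strong Maximum Principle \cite[Theorem 3.5]{GT}. Hence $\theta $
is constant and $U=M$.

Now (\ref{superharmonic}) gives $F_{1}=0$, and (\ref{F1F2}) gives $F_{2}=0$ and
$dP=0$. This proves the first three equations in (\ref{structure}). The last
one holds because $\xi \lrcorner \vol $ is a constant multiple of the closed
form $\Omega \wedge \bar{\Omega}$.
\end{proof}

\begin{definition}
A \emph{closed family} is a real vector space $\K $ of spinor fields such that,
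for all $s,t\in \K $, the function $\langle s,t\rangle $ is constant and the
form $\Phi (s,t)$ is closed.
\end{definition}

A closed family is a Euclidean vector space. Evaluation at a point is
injective, so its dimension is at most $8$. The $SU(3)$-structure of any
orthonormal pair $s,t\in \K $ satisfies (\ref{structure}), by Proposition
\ref{propAngle} applied to $s$ and $(s+t)/\sqrt{2}$.

Let $G=\Iso _{0}(M,g)$, which is a compact connected Lie group. Its universal
cover $\tilde{G}$ acts on $\mathcal{S}$, preserving the inner product and
Clifford multiplication. For a Killing vector field $X$, we denote the
infinitesimal action on spinors by $\Lie _{X}$. It obeys the Leibniz rule with
respect to Clifford multiplication, $\xi _{st}$ and $\Phi (s,t)$.

\begin{corollary}
\label{corOrbit}If $s_{0}$ is a unit spinor and $\Phi (s_{0})$ is closed, then
the linear span of the orbit $\tilde{G}s_{0}$ is a closed family.
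\end{corollary}

\begin{proof}
For a neighborhood $O$ of the identity in $\tilde{G}$, let $\K _{O}$ be the
span of $Os_{0}$. If $O$ is small, any $s,s^{\prime }\in Os_{0}$ satisfy the
hypotheses of Proposition \ref{propAngle}. Thus $\langle s,s^{\prime }\rangle $
is constant, and $\Phi (s,s^{\prime })$ is closed by (\ref{bilinears}) and
(\ref{structure}). By bilinearity, $\K _{O}$ is a closed family.

Choose such an $O$ for which $\dim \K _{O}$ is least. Then choose a
neighborhood $O^{\prime }$ of the identity with $O^{\prime }O^{\prime }\subset
O$. By minimality $\K _{O^{\prime }}=\K _{O}$, so $O^{\prime }$ preserves $\K
_{O}$. Since $O^{\prime }$ generates $\tilde{G}$, the space $\K _{O}$ contains
the whole orbit.
\end{proof}

\section{Action of the isometry group}

\label{secAction}Let $\K $ be a $\tilde{G}$-invariant closed family. A Killing
vector field $X$ acts on $\K $ by a skew-symmetric endomorphism. If this is
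nonzero, there are orthonormal $s,t\in \K $ with
\begin{equation}
\Lie _{X}s=\lambda t,\qquad \Lie _{X}t=-\lambda s,\qquad \lambda \neq 0.
\label{rotation}
\end{equation}
We first look at one such plane.

\begin{lemma}
\label{lemRotation}Suppose (\ref{rotation}) holds, and let $(\xi ,\omega
,\Omega )$ be the $SU(3)$-structure of $(s,t)$. Let $A$ be any $1$-form with
$d\xi =\xi \wedge A$.

\begin{enumerate}
\item We have $\Lie _{X}\xi =0$, $\Lie _{X}\omega =0$ and $\Lie _{X}\Omega
=-2i\lambda \Omega $. In particular, $\Omega $ is exact.

\item For every positive function $p$, the function $(pA-dp)^{1,0}(X)$ is not
identically zero. In particular, $A$ is not exact.

\item If a function $y$ satisfies $dy+yA=0$, then $y=0$.

\item If a vector field $Z$ satisfies $\Lie _{Z}\xi =0$, then $\xi (Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie derivatives in part 1 follow from (\ref{bilinears}), (\ref{rotation})
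and the skew-symmetry of $\xi _{st}$. Since $d\Omega =0$, the last of them says
that $d(X\lrcorner \Omega )=-2i\lambda \Omega $. Using this and part 4 of Lemma
\ref{lemIds},
\begin{equation*}
d\left( p\,\xi \wedge (X\lrcorner \Omega )\wedge \bar{\Omega}\right) =\left(
(pA-dp)^{1,0}(X)+2i\lambda p\right) \xi \wedge \Omega \wedge \bar{\Omega}.
\end{equation*}
The form $\xi \wedge \Omega \wedge \bar{\Omega}$ is a nonzero constant multiple
of $\vol $. Therefore
\begin{equation}
\int_{M}(pA-dp)^{1,0}(X)\vol =-2i\lambda \int_{M}p\vol \neq 0.
\end{equation}
If $A=df$, then $p=e^{f}$ contradicts this. This proves part 2.

A solution of $dy+yA=0$ satisfies a linear ODE along each curve, so it vanishes
either everywhere or nowhere. In the second case $A=-d\log |y|$ would be exact.
This proves part 3.

For part 4, we choose $A$ to be horizontal and set $y=\xi (Z)$. Then
\begin{equation*}
0=\Lie _{Z}\xi =dy+yA-A(Z)\xi .
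\end{equation*}
Hence $dy+yA$ has no horizontal part. For $\varepsilon >0$, let $p_{\varepsilon
}=(y^{2}+\varepsilon ^{2})^{-1/2}$. The horizontal part of $p_{\varepsilon
}A-dp_{\varepsilon }$ is $\varepsilon ^{2}p_{\varepsilon }^{3}A$, which may be
large near the zeros of $y$. To avoid these zeros we use a cutoff instead. Let
$\chi $ be a smooth nonnegative function on $\mathbb{R}$ that vanishes near
$-\infty $, and put
\begin{equation*}
p=\chi (\log |y|)/|y|,
\end{equation*}
extended by zero where $y=0$. This is smooth, and the horizontal part of
$pA-dp$ is $\chi ^{\prime }(\log |y|)A/|y|$. The integral identity above holds
for every smooth $p$. With $C=\max |A||X|$, it gives
\begin{equation}
2|\lambda |\int \chi (\log |y|)\,d\mu \leq C\int |\chi ^{\prime }(\log
|y|)|\,d\mu ,\qquad d\mu =\vol /|y|.  \label{cutoff}
\end{equation}
The measure $\mu $ on $\{y\neq 0\}$ may be infinite, and we conclude with a
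topological argument.

Suppose $y\not\equiv 0$. If $y$ has no zeros, then $p=1/|y|$ contradicts part
2. Otherwise, consider the foliation $\ker \xi $. Along a leaf, $y$ vanishes
everywhere or nowhere. Thus the boundary $B$ of $\{y\neq 0\}$ is a nonempty,
closed, nowhere dense union of leaves. Let $B_{0}\subset B$ be a minimal set.
It is either a compact leaf or an exceptional minimal set.

On a compact leaf $L$ we would have
\begin{equation*}
0=\int_{L}d\left( (X\lrcorner \Omega )\wedge \bar{\Omega}\right) =-2i\lambda
\int_{L}\Omega \wedge \bar{\Omega}\neq 0.
\end{equation*}
So $B_{0}$ is exceptional. By Sacksteder's theorem \cite{Sacksteder}, an
exceptional minimal set of a $C^{2}$ codimension one foliation of a compact
manifold contains a leaf with a holonomy germ $h$ such that $h(0)=0$ and
$0<h^{\prime }(0)<1$. By Sternberg's theorem \cite{Sternberg}, a smooth germ of
this kind is linear in a suitable smooth transverse coordinate $\tau $. Since
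$\Lie _{Z}\xi =0$, the field $Z$ induces a holonomy-invariant vector field
$f(\tau )\partial _{\tau }$ on transversals, with the same zeros as $y$.
Invariance under the linear contraction $h$ forces $f(\tau )=f^{\prime }(0)\tau
$. The set $B_{0}$ meets the transversal in a Cantor set of zeros of $f$, so
$f\equiv 0$ near $0$. This contradicts $B_{0}\subset B$.
\end{proof}

\begin{proposition}
\label{propTrivial}If $\K $ is a $\tilde{G}$-invariant closed family of
dimension at least $3$, then $\tilde{G}$ acts trivially on $\K $.
\end{proposition}

\begin{proof}
Let $\X $ be the span of the $1$-forms $\xi _{st}$ with $s,t\in \K $. It is
finite-dimensional and $G$-invariant. By (\ref{structure}), its elements are
divergence-free.

\emph{Step 1. There is a closed $G$-invariant $1$-form $A$ with $d\alpha
=\alpha \wedge A$ for all $\alpha \in \X $.}

Let $s_{0},s_{1},\dots $ be an orthonormal basis of $\K $, and write $\xi
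_{ij}=\xi _{s_{i}s_{j}}$. By Theorem \ref{ThmDict}, the forms $\xi _{01},\xi
_{02},\dots $ are pointwise orthonormal. Moreover, $\xi _{12}\xi _{01}=\xi
_{02}$ in the octonion product of $\Phi (s_{0})$, so that
\begin{equation}
\xi _{12}=\xi _{01}\times \xi _{02}.  \label{cross}
\end{equation}
Thus $\xi _{01},\xi _{02},\xi _{12}$ are pointwise orthonormal too.

Every bivector in three dimensions is decomposable. So each constant linear
combination of $\xi _{01},\xi _{02},\xi _{12}$ is a multiple of $\xi _{st}$ for
an orthonormal pair $s,t\in \K $. By (\ref{structure}), Lemma \ref{lemTriple}
applies and gives a closed $1$-form $A_{012}$. In the same way we get $A_{ijk}$
for any three distinct indices.

If $\dim \K \geq 4$, the lemma also applies to $\xi _{01},\xi _{02},\xi _{03}$.
By its uniqueness statement, the resulting form equals both $A_{012}$ and
$A_{013}$. Hence changing one index does not change $A_{ijk}$, and all these
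forms equal a single form $A$. It is determined by $\X $, so it is
$G$-invariant.

\emph{Step 2. Every Killing vector field $X$ acts trivially on $\X $, and
$A(X)=0$.}

Since $A$ is closed and invariant, $A(X)$ is a real constant. Consider the
elliptic operator
\begin{equation*}
Ey=\dv (dy+yA)
\end{equation*}
on functions. Its formal adjoint is $u\mapsto \dv (du)-\langle A,du\rangle $,
whose kernel consists of the constants by the Strong Maximum Principle. As $E$
has index zero, $\ker E$ is one-dimensional. The connected group $G$ acts on
$\ker E$ by $L^{2}$-isometries, hence trivially. So the space
\begin{equation*}
\mathcal{Y}=\{dy+yA:y\in \ker E\}
\end{equation*}
has dimension at most $1$ and is fixed pointwise by $G$.

The operator $\Lie _{X}$ is $L^{2}$-skew on $\X $. Let $\zeta \in \X \otimes
\mathbb{C}$ be an eigenvector, with $\Lie _{X}\zeta =i\mu \zeta $ and $\mu \in
\mathbb{R}$. Put $y=\zeta (X)$. Cartan's formula and $d\zeta =\zeta \wedge A$
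give
\begin{equation}
dy+yA=\left( i\mu +A(X)\right) \zeta .  \label{cartan}
\end{equation}
Taking the divergence shows that $Ey=0$. Hence, if $i\mu +A(X)\neq 0$, then
$\zeta \in \mathcal{Y}\otimes \mathbb{C}$. If $\mu \neq 0$, this contradicts
the invariance of $\mathcal{Y}$. So $X$ acts trivially on $\X $. If $A(X)\neq
0$, we get $\X \subset \mathcal{Y}$, which contradicts $\dim \X \geq 3$.

\emph{Step 3. Conclusion.}

Suppose some $X$ acts nontrivially on $\K $. Choose $s,t$ as in
(\ref{rotation}), and a unit $u\in \K $ orthogonal to both. Set
\begin{equation*}
\xi =\xi _{st},\qquad \xi ^{\prime }=\xi _{su},\qquad \xi ^{\prime \prime
}=\xi _{tu}.
\end{equation*}
By (\ref{cross}), $\xi ^{\prime \prime }=J\xi ^{\prime }$. We may therefore
take $(e^{1},e^{2},e^{3})=(\xi ,\xi ^{\prime },\xi ^{\prime \prime })$ in a
coframe (\ref{phi0}) for $\varphi =\Phi (s)$.

Differentiate $u=\xi ^{\prime }\cdot s$. By Step 2 and Theorem \ref{ThmDict},
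\begin{equation*}
\Lie _{X}u=\lambda \,\xi ^{\prime }\cdot (\xi \cdot s)=-\lambda \,\xi ^{\prime
\prime }\cdot s.
\end{equation*}
So $s$, $e^{1}\cdot s$, $e^{2}\cdot s$ and $e^{3}\cdot s$ all belong to $\K $.
By (\ref{sigma}) and (\ref{phi0}), the sum of their $3$-forms is
\begin{equation*}
\varphi +\sum_{i=1}^{3}\left( 2e^{i}\wedge (e_{i}\lrcorner \varphi )-\varphi
\right) =4e^{123}.
\end{equation*}
Hence $0=d(e^{123})=3e^{123}\wedge A$, so $A$ is pointwise a combination of
$\xi ,\xi ^{\prime },\xi ^{\prime \prime }$.

On the other hand, for $\alpha \in \X $, Step 2 and (\ref{cartan}) show that
$y=\alpha (X)$ satisfies $dy+yA=0$. By part 3 of Lemma \ref{lemRotation},
$\alpha (X)=0$. As $A^{1,0}$ is a multiple of $\xi ^{\prime }+i\xi ^{\prime
\prime }$, we conclude that $A^{1,0}(X)\equiv 0$. This contradicts part 2 of
Lemma \ref{lemRotation} with $p=1$.
\end{proof}

\section{Killing vector fields}

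\label{secKilling}We can now prove the main result.

\begin{theorem}
\label{ThmMain}Let $\varphi $ be a closed $G_{2}$-structure on a compact
$7$-manifold $M$, with metric $g$. Then exactly one of the following holds.

\begin{enumerate}
\item Every Killing vector field preserves $\varphi $, that is, $\Iso
_{0}(M,g)=\Aut _{0}(M,\varphi )$.

\item $\Iso _{0}(M,g)$ is a circle and $\Aut (M,\varphi )$ is finite.
\end{enumerate}
In the second case $\varphi =\xi \wedge \omega +\re \Omega $ for an
$SU(3)$-structure that satisfies (\ref{structure}), and $\Omega $ is exact. The
circle acts along the leaves of $\ker \xi $, preserves $\xi $ and $\omega $,
and multiplies $\Omega $ by a nontrivial character.
\end{theorem}

\begin{proof}
Write $\varphi =\Phi (s)$, and let $\K $ be the span of $\tilde{G}s$. It is a
closed family by Corollary \ref{corOrbit}. If $\tilde{G}$ acts trivially on $\K
$, we are in the first case. Otherwise $\dim \K =2$, by Proposition
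\ref{propTrivial}. Complete $s$ to an orthonormal basis $s,t$ of $\K $, with
$SU(3)$-structure $(\xi ,\omega ,\Omega )$.

The Lie algebra $\mathfrak{g}$ of $G$ acts on $\K $ through $\mathfrak{so}(2)$.
The kernel $\mathfrak{k}$ of this action is an ideal of codimension $1$. By
part 1 of Lemma \ref{lemRotation}, it is the Lie algebra of $\Aut (M,\varphi
)$. Since $G$ is compact, $\mathfrak{g}=\mathfrak{k}\oplus \mathbb{R}X$ with
$X$ central, and $X$ satisfies (\ref{rotation}).

Let $Z\in \mathfrak{k}$. Then $Z$ preserves $\xi $, $\omega $, $\Omega $ and
$X$. Therefore
\begin{equation*}
-2i\lambda \,Z\lrcorner \Omega =Z\lrcorner \,d(X\lrcorner \Omega )=-d\left(
Z\lrcorner (X\lrcorner \Omega )\right) ,
\end{equation*}
so $Z\lrcorner \Omega $ is exact. By part 4 of Lemma \ref{lemRotation}, $\xi
(Z)=0$. It follows that the closed form $Z\lrcorner \varphi $ is cohomologous
to $-\xi \wedge (Z\lrcorner \omega )$, whose square is zero. Now (\ref{metric})
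gives
\begin{equation*}
6\int_{M}|Z|^{2}\vol =\int_{M}(Z\lrcorner \varphi )^{2}\wedge \varphi =0.
\end{equation*}
Hence $\mathfrak{k}=0$. So $G$ is a circle, and the compact group $\Aut
(M,\varphi )$ is finite. The remaining assertions are parts 1 and 4 of Lemma
\ref{lemRotation}.
\end{proof}

Together with Theorem \ref{ThmPR}, this gives a restriction that involves the
metric alone.

\begin{corollary}
\label{corTorus}Suppose the metric $g$ on a compact $7$-manifold $M$ is induced
by a closed $G_{2}$-structure. Then $\Iso _{0}(M,g)$ is a torus, and
\begin{equation}
\dim \Iso (M,g)\leq \max \left( 1,b_{2}(M)\right) .  \label{bound}
\end{equation}
If this torus has dimension at least $2$, it preserves every closed
$G_{2}$-structure that induces $g$.
\end{corollary}

\begin{remark}
For instance, a metric on $S^{7}$ or $S^{3}\times S^{4}$ with two linearly
independent Killing vector fields is not induced by any closed
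$G_{2}$-structure, invariant or not. On any compact $7$-manifold, the same
holds for a metric with a nontrivial isometric action of $SU(2)$.
\end{remark}

\begin{corollary}
\label{corAnalytic}Let $\varphi $ be a closed $G_{2}$-structure on a compact
manifold with finite fundamental group. If $g$ is real analytic, then every
Killing vector field preserves $\varphi $.
\end{corollary}

\begin{proof}
The spinor of a closed $G_{2}$-structure is harmonic \cite{ACFH}, and hence
analytic by elliptic regularity. In the second case of Theorem \ref{ThmMain},
$\ker \xi _{st}$ would thus be a real analytic foliation of codimension one. By
Haefliger's theorem \cite{Haefliger}, a compact manifold with such a foliation
has infinite fundamental group.
\end{proof}

An $SU(3)$-structure $(\omega ,\Omega )$ on a $6$-manifold $N$ is called
\emph{symplectic half-flat} if $d\omega =0$ and $d\re \Omega =0$. Its
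automorphism group was studied in \cite{PR6}. In this dimension there is no
exceptional case.

\begin{corollary}
On a compact symplectic half-flat $6$-manifold, every Killing vector field
preserves $\omega $ and $\Omega $.
\end{corollary}

\begin{proof}
The form $d\tau \wedge \omega +\re \Omega $ is a closed $G_{2}$-structure on
$S^{1}\times N$, and it induces the product metric. It is preserved by
$\partial _{\tau }$, so the first case of Theorem \ref{ThmMain} holds. A
Killing vector field of $N$ therefore preserves $\omega $ and $\re \Omega $,
and hence also $\Omega $.
\end{proof}

\section{An exceptional example}

\label{secExample}It remains to show that the second case of Theorem
\ref{ThmMain} occurs. Invariant closed $G_{2}$-structures on products of
$SL(2,\mathbb{R})$ with solvable groups were found by Fino and Raffero
\cite{FinoRaffero}. Our example is locally of this kind, with a metric that has
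an additional rotational symmetry.

Let $\Gamma \subset PSL(2,\mathbb{R})$ be the $(2,3,7)$ triangle group. Then
$\Sigma =\Gamma \backslash PSL(2,\mathbb{R})$ is the Brieskorn homology sphere
$\Sigma (2,3,7)$ \cite{Milnor}. Left-invariant forms on the group give a real
$1$-form $\eta $ and a complex $1$-form $\nu $ on $\Sigma $ with
\begin{equation}
d\nu =-i\eta \wedge \nu ,\qquad d\eta =\tfrac{i}{2}\nu \wedge \bar{\nu}.
\label{sl2}
\end{equation}
Let $X$ be the vector field with $\eta (X)=1$ and $\nu (X)=0$. Its flow
$R_{\beta }$ satisfies $R_{\beta }^{\ast }\eta =\eta $ and $R_{\beta }^{\ast
}\nu =e^{-i\beta }\nu $.

The polynomial $z^{3}-z-1$ has one real root, which is greater than $1$, and
the product of its roots is $1$. We may thus write the roots as $e^{2T}$ and
$e^{-T\pm i\beta _{0}}$, with $T>0$. The real embedding and a complex embedding
map the ring $\mathbb{Z}[z]/(z^{3}-z-1)$ onto a lattice $\Lambda \subset
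\mathbb{R}\times \mathbb{C}$. Multiplication by the unit $z$ preserves $\Lambda
$. Hence
\begin{equation}
h(r,q,x,w)=\left( r-T,\ R_{\beta _{0}}q,\ e^{2T}x,\ e^{-T+i\beta _{0}}w\right)
\end{equation}
is a diffeomorphism of $\mathbb{R}\times \Sigma \times (\mathbb{R}\times
\mathbb{C})/\Lambda $. Let $M$ be the quotient by the group generated by $h$.
It is a compact $7$-manifold.

Since $R_{\beta _{0}}$ is isotopic to the identity, $M$ is diffeomorphic to the
product of $\Sigma $ and an Inoue surface \cite{Inoue}. The latter has Betti
numbers $1,1,0,1,1$, so $b_{2}(M)=0$.

\begin{theorem}
\label{ThmExample}The manifold $M$ has a closed $G_{2}$-structure $\varphi $
for which $X$ is a Killing vector field and $\Lie _{X}\varphi \neq 0$. The
forms $R_{\beta }^{\ast }\varphi $, for $\beta \in \mathbb{R}/2\pi \mathbb{Z}$,
are distinct closed $G_{2}$-structures with the same metric and the same
cohomology class.
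\end{theorem}

\begin{proof}
Set $\xi =e^{2r}dx$ and $\mu =e^{-r}dw$, and define
\begin{eqnarray}
\omega &=&2\,dr\wedge \eta +\tfrac{i}{2}\nu \wedge \bar{\nu}+\tfrac{i}{2}\mu
\wedge \bar{\mu}, \\
\Omega &=&\sqrt{2}\,(dr+i\eta )\wedge \nu \wedge \mu .
\end{eqnarray}
We have $h^{\ast }\xi =\xi $, $h^{\ast }\nu =e^{-i\beta _{0}}\nu $ and $h^{\ast
}\mu =e^{i\beta _{0}}\mu $. Thus $\xi $, $\omega $ and $\Omega $ descend to
$M$, as does $X$. They have the form (\ref{su3}), so $\varphi =\xi \wedge
\omega +\re \Omega $ is positive, with metric
\begin{equation*}
g=\xi ^{2}+2\,dr^{2}+2\eta ^{2}+|\nu |^{2}+|\mu |^{2}.
\end{equation*}
Using (\ref{sl2}), $d\xi =2\,dr\wedge \xi $ and $d\mu =-dr\wedge \mu $, we find
\begin{equation*}
\Omega =-\sqrt{2}\,d(\nu \wedge \mu ),\qquad \xi \wedge \omega =-d(\xi \wedge
\eta )+\tfrac{i}{2}\,dx\wedge dw\wedge d\bar{w}.
\end{equation*}
Hence $d\varphi =0$. The flow $R_{\beta }$ preserves $g$, while
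\begin{equation*}
R_{\beta }^{\ast }\varphi =\xi \wedge \omega +\re (e^{-i\beta }\Omega ).
\end{equation*}
These forms are distinct, and they are cohomologous because $\Omega $ is exact.
\end{proof}

\begin{remark}
Here $\dim \Iso (M,g)=1$ and $b_{2}(M)=0$. So the bound of Theorem \ref{ThmPR}
fails for isometries, and the $1$ in (\ref{bound}) cannot be dropped. The
example also shows that a closed $G_{2}$-structure on a compact manifold is not
determined by its metric and its cohomology class, even among nearby
structures. This cannot happen for torsion-free structures, whose $3$-forms are
harmonic.
\end{remark}

\section{Concluding remarks}

Theorem \ref{ThmMain} shows that on a compact manifold, prescribing a connected
symmetry group of dimension at least $2$ for the metric of a closed
$G_{2}$-structure is the same as prescribing it for the $3$-form. We have not
classified the manifolds in the exceptional case. The manifold of Section
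\ref{secExample} is aspherical and has $b_{1}=1$, and it would be interesting
to know whether every exceptional manifold has $b_{1}>0$. In particular, we do
not know whether Corollary \ref{corAnalytic} holds without analyticity. This is
a question about the foliations (\ref{structure}), whose leaves are complex
threefolds with trivial canonical bundle.

Proposition \ref{propAngle} requires the angle between the two spinors to be
acute, which is all that a connected group needs. The right hand side of
(\ref{superharmonic}) changes sign with $c$, so our argument says nothing about
two closed $G_{2}$-structures whose spinors are orthogonal at some point. Such
pairs would have to be understood in order to treat isometries outside the
identity component.

\appendix

\section{Proofs of identities}

\label{appProofs}

\begin{proof}[Proof of Lemma \protect\ref{lemIds}]

\begin{enumerate}
\item Contract $\rho \wedge \omega =0$ with $W$.

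\item Both sides are linear in $W$, and $SU(3)$ is transitive on unit vectors
in $\xi ^{\perp }$. So we may take $W=e_{2}$. Then $W\lrcorner \omega =e^{3}$
and
\begin{equation*}
(W\lrcorner \rho )\wedge \rho =(e^{46}-e^{57})\wedge
(e^{246}-e^{257}-e^{347}-e^{356})=2e^{24567}.
\end{equation*}
The claim follows from $e^{1}\wedge e^{3}\wedge e^{24567}=-\vol $.

\item In a suitable unitary coframe, $F=f_{1}e^{23}+f_{2}e^{45}+f_{3}e^{67}$
with $f_{1}+f_{2}+f_{3}=0$. Then
\begin{equation*}
\xi \wedge F\wedge F\wedge \omega =2\sum_{i<j}f_{i}f_{j}\vol
=-(f_{1}^{2}+f_{2}^{2}+f_{3}^{2})\vol .
\end{equation*}

\item Only $\gamma ^{1,0}$ contributes to the left hand side. Contracting
$\gamma ^{1,0}\wedge \Omega =0$ with $Z$ gives $\gamma ^{1,0}\wedge (Z\lrcorner
\Omega )=\gamma ^{1,0}(Z)\,\Omega $.
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma \protect\ref{lemTriple}]
Since $\alpha _{i}\wedge d\alpha _{i}=0$, we can write $d\alpha _{i}=\alpha
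_{i}\wedge A_{i}$, where $A_{i}$ may be changed by any multiple of $\alpha
_{i}$. Polarizing the hypothesis gives
\begin{equation*}
0=\alpha _{i}\wedge d\alpha _{j}+\alpha _{j}\wedge d\alpha _{i}=\alpha
_{i}\wedge \alpha _{j}\wedge (A_{j}-A_{i}).
\end{equation*}
So $A_{j}-A_{i}$ lies in the pointwise span of $\alpha _{i}$ and $\alpha _{j}$.
We can thus arrange that $A_{1}=A_{2}=A$. Then $A_{3}-A$ lies in the span of
$\alpha _{1},\alpha _{3}$ and in the span of $\alpha _{2},\alpha _{3}$. It is
therefore a multiple of $\alpha _{3}$, and $d\alpha _{3}=\alpha _{3}\wedge A$.

Differentiating gives $\alpha _{i}\wedge dA=0$ for each $i$. A $2$-form that is
divisible by three independent $1$-forms is zero, so $dA=0$. Finally, a
$1$-form that is a multiple of each of two independent $1$-forms is zero, which
gives uniqueness.
\end{proof}

\end{document}
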